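# A short proof of the convergence of the adaptive Wynn algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freise, Gaffke and Schwabe proved that, in a generalized linear model with compact design and parameter spaces, the adaptive Wynn algorithm gives asymptotically D-optimal designs and strongly consistent, asymptotically normal maximum likelihood estimators. The hard part is to show that the information matrices stay uniformly nonsingular, which they do by a long induction over neighbourhoods of subspaces. We instead take a limit along times at which the determinant approaches its lower limit. One inclusion of kernels then gives nonsingularity, and the same limit gives D-optimality. We recover all their theorems under the original hypotheses.

## 1. Statements

For symmetric $p\times p$ matrices write $\langle B,C\rangle=\operatorname{tr}(BC)$, and write $B\preceq C$ if $C-B$ is positive semidefinite.

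### The algorithm

Let $\mathcal X$ and $\Theta$ be compact metric spaces. Let $A(x,\theta)$ be a positive semidefinite $p\times p$ matrix depending continuously on $(x,\theta)\in\mathcal X\times\Theta$. The setting of Freise, Gaffke and Schwabe [1] is the *rank-one case*
$$A(x,\theta)=f_\theta(x)f_\theta(x)^\top ,$$
with $f_\theta(x)\in\mathbb R^p$ jointly continuous. For a probability measure $\xi$ on $\mathcal X$ put
$$M(\xi,\theta)=\int A(x,\theta)\,d\xi(x).$$

Write $\xi_n=\frac1n\sum_{i\le n}\delta_{x_i}$. The algorithm starts from points $x_1,\dots,x_{n_0}$ such that $M(\xi_{n_0},\theta)$ is positive definite for all $\theta$. Given any sequence $(\theta_n)_{n\ge n_0}$ in $\Theta$, it chooses
$$x_{n+1}\in\operatorname*{arg\,max}_{x\in\mathcal X}\ \big\langle M(\xi_n,\theta_n)^{-1},A(x,\theta_n)\big\rangle. \tag{1}$$
Throughout, $n\ge n_0$. Every $M(\xi_n,\theta)$ is positive definite, because it dominates $\frac{n_0}{n}M(\xi_{n_0},\theta)$.

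The information matrices at $\theta$ of finitely supported designs form the compact convex set $\mathcal M(\theta)=\operatorname{conv}\{A(x,\theta):x\in\mathcal X\}$. Since $\log\det$ is strictly concave, the determinant has a unique maximizer $M_*(\theta)$ on this set. This is the locally D-optimal information matrix.

We use the following condition.

**(K)** For each $x$, the kernel of $A(x,\theta)$ is the same for all cluster points $\theta$ of $(\theta_n)$.

**Theorem 1.**

(a) Under (K), $\ \inf_n\lambda_{\min}\big(M(\xi_n,\theta_n)\big)>0$.

(b) If $\theta_n\to\bar\theta$, then $M(\xi_n,\theta_n')\to M_*(\bar\theta)$ for every sequence $\theta'_n\to\bar\theta$ in $\Theta$.

The two conditions used in [1], in the rank-one case, are these.

**(T)** For each $\delta>0$ there are $m$ and $\delta'>0$ such that, for all $j,k\ge m$, all $x$, and all linear subspaces $V\subseteq\mathbb R^p$,
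$$\operatorname{dist}(f_{\theta_j}(x),V)\le\delta'\quad\Longrightarrow\quad\operatorname{dist}(f_{\theta_k}(x),V)\le\delta .$$

**(GLM)** $f_\theta(x)=\psi(x,\theta)f(x)$, with $f$ continuous and $\psi$ continuous and positive.

**Corollary 2.**

(a) Condition (T) implies (K), and hence the conclusion of Theorem 1(a). Under (T) there are also $\varepsilon>0$ and $\alpha\in(0,1)$ such that
$$\xi_n\{x:\operatorname{dist}(f_{\theta_n}(x),V)\le\varepsilon\}\le\alpha$$
for all $n$ and all linear subspaces $V$ of dimension $p-1$.

(b) Under (GLM), $\ \inf_{n,\theta}\lambda_{\min}\big(M(\xi_n,\theta)\big)>0$ for every sequence $(\theta_n)$.

### The statistical model

The following are assumptions (A1), (A2′) and (A3′) of [1].

Let $\Theta\subset\mathbb R^p$ be compact, with true parameter $\bar\theta\in\Theta$, and let $f:\mathcal X\to\mathbb R^p$ be continuous. Let $P_\tau$, for $\tau$ in an open interval $\mathcal J$, be an exponential family with densities $e^{\tau y-b(\tau)}$ relative to a fixed measure on $\mathbb R$, where $b''>0$. The inverse link $G$ is $C^1$ on an open interval $\mathcal I$ containing all values $f(x)^\top\theta$. It satisfies $G'>0$ and $G(\mathcal I)\subseteq b'(\mathcal J)$. Put
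$$t=(b')^{-1}\circ G,\qquad \varphi=\frac{G'}{\sqrt{b''\circ t}}=t'\sqrt{b''\circ t},$$
$$\tau(x,\theta)=t\big(f(x)^\top\theta\big),\qquad f_\theta(x)=\varphi\big(f(x)^\top\theta\big)f(x).$$
In particular, (GLM) holds.

There is a filtration $(\mathcal F_i)$ such that the design point $X_i$ is $\mathcal F_{i-1}$-measurable. The response $Y_i$ is $\mathcal F_i$-measurable and has conditional law $P_{\tau(X_i,\bar\theta)}$ given $\mathcal F_{i-1}$. Along each path the $X_i$ follow the algorithm, driven by arbitrary $\Theta$-valued adaptive estimators $\theta_n$. Let $\hat\theta_n$ be a maximum likelihood estimator, that is, a measurable maximizer over $\Theta$ of
$$L_n(\theta)=\sum_{i\le n}\big[\tau(X_i,\theta)Y_i-b(\tau(X_i,\theta))\big].$$

**Theorem 3.** Write $M_*=M_*(\bar\theta)$.

(a) $\hat\theta_n\to\bar\theta$ almost surely, whichever estimators $\theta_n$ drive the algorithm.

(b) Suppose $\theta_n\to\bar\theta$ a.s., as is the case when $\theta_n=\hat\theta_n$. Then $M(\xi_n,\theta_n')\to M_*$ a.s. for all estimators with $\theta_n'\to\bar\theta$ a.s.

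(c) If, in addition to the hypothesis of (b), $G$ is $C^2$ and $\bar\theta$ is interior to $\Theta$, then
$$\sqrt n\,(\hat\theta_n-\bar\theta)\xrightarrow{d}N(0,M_*^{-1}),\qquad
\sqrt n\,M(\xi_n,\hat\theta_n)^{1/2}(\hat\theta_n-\bar\theta)\xrightarrow{d}N(0,I_p).$$

## 2. Previous work and what is new

Wynn [9] proved convergence when the information does not depend on $\theta$. Pronzato [8] treated the adaptive algorithm for finite $\mathcal X$, under conditions of Chebyshev type. The results for compact $\mathcal X$ are due to Freise, Gaffke and Schwabe. They correspond to the statements above as follows.

| In [1] | Here |
|---|---|
| Theorem 2.6 and Corollary 2.7 | Corollary 2 |
| Theorem 2.8 | Theorem 1(b), rank-one case |
| Theorem 3.3, Corollary 3.2, Theorem 3.4 | Theorem 3(a), (b), (c) |

Their sequel [2] builds on the design results of [1], and [3] studies a different algorithm. Li and Zhao [5] treat more general models and criteria, including information matrices of higher rank, for a finite set of experiments. Liu, Tan and Xu [6] use determinant growth and compactness to analyse an approximate Wynn rule in a linear model with finitely many actions. I know of no proof other than that of [1] covering the generality considered here.

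That proof first establishes the mass bound in Corollary 2(a), by induction on the dimension of $V$. It uses four preparatory lemmas, finite coverings, approximate bases built from local averages, and perturbation of Gram determinants. Nonsingularity is deduced from the mass bound. D-optimality then needs a further argument, taken from [8], in which the determinant increases whenever it is below a threshold.

**The new contribution is the proof of Theorem 1.** Step 1 below is a version of that classical threshold argument. We apply it *before* nonsingularity is known, and without using the selection rule, only to choose a subsequence. A single limit along this subsequence gives both conclusions. The induction and its preparatory lemmas disappear, and the mass bound becomes a one-line consequence. The proof also works for matrices $A(x,\theta)$ of any rank.

The deduction of Theorem 3 is the standard likelihood argument, as in [1], written more briefly. No result of [1] is assumed anywhere.

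## 3. Proof of Theorem 1

Uniform continuity of $A$ gives
$$\sup_\xi\|M(\xi,\theta')-M(\xi,\theta)\|\to0\qquad\text{as }\theta'\to\theta. \tag{2}$$
Hence $M$ is jointly continuous when measures carry the weak topology. Recall that the probability measures on $\mathcal X$ are sequentially compact in this topology.

Fix a cluster point $\theta$ of $(\theta_n)$, and put
$$B_n=M(\xi_n,\theta),\qquad d_n=\langle B_n^{-1},A(x_{n+1},\theta)\rangle,\qquad \ell=\liminf_n\det B_n\in[0,\infty).$$
The positive semidefinite matrix $C=B_n^{-1/2}A(x_{n+1},\theta)B_n^{-1/2}$ has trace $d_n$. So $C\preceq d_nI_p$ and $\det(I_p+C/n)\ge1+d_n/n$. Since $(n+1)B_{n+1}=nB_n+A(x_{n+1},\theta)$, these two inequalities say
$$A(x_{n+1},\theta)\preceq d_nB_n,\qquad \frac{\det B_{n+1}}{\det B_n}\ge\frac{1+d_n/n}{(1+1/n)^p}. \tag{3}$$

**Step 1. Along some subsequence, $\det B_n\to\ell$ and $\limsup d_n\le p$.**

Otherwise there is $\varepsilon>0$ such that, for all large $n$, the inequality $\det B_n<\ell+\varepsilon$ implies $d_n\ge p+\varepsilon$. By (3), every sufficiently late step that starts below the level $\ell+\varepsilon$ then multiplies the determinant by at least $1+\varepsilon/(2n)$. The product of these factors diverges, so $\det B_m\ge\ell+\varepsilon$ for arbitrarily large $m$.

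After such a time $m$, a step starting below the level increases the determinant. By (3), any other step multiplies it by at least $(1+1/m)^{-p}$. Hence
$$\det B_n\ge(\ell+\varepsilon)(1+1/m)^{-p}\qquad\text{for all }n\ge m.$$
For large $m$ the right side exceeds $\ell$, a contradiction.

**Step 2. Pass to the limit.**

Let $W_n$ be $M(\xi_n,\theta_n)^{-1}$ divided by its trace. By compactness, refine the subsequence so that
$$\xi_n\to\xi,\qquad\theta_n\to\theta',\qquad x_{n+1}\to z,\qquad W_n\to W .$$
Then $W\succeq0$ and $\operatorname{tr}W=1$. Put $B=M(\xi,\theta)$ and $B'=M(\xi,\theta')$, so that $\det B=\ell$. Taking limits in the definition of $W_n$, in (1), and in (3) gives, respectively,
$$B'W=sI_p\quad\text{for some scalar }s\ge 0, \tag{4}$$
$$\langle W,A(z,\theta')\rangle=\max_x\,\langle W,A(x,\theta')\rangle, \tag{5}$$
$$A(z,\theta)\preceq pB. \tag{6}$$
The maximum in (5) is positive, because it is at least the average $\langle W,M(\xi_{n_0},\theta')\rangle>0$.

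**Step 3. Nonsingularity.**

Assume (K). A vector lies in $\ker M(\xi,\theta)$ exactly when it lies in $\ker A(x,\theta)$ for $\xi$-almost all $x$, and likewise for $\theta'$. So (K) and (6) give
$$\ker B'=\ker B\subseteq\ker A(z,\theta)=\ker A(z,\theta').$$
Suppose $\ell=0$. Then $B'$ is singular, so (4) forces $B'W=0$. The inclusion of kernels gives $A(z,\theta')W=0$, which contradicts the positivity of (5). Thus $\ell>0$, for every cluster point $\theta$.

If (a) failed, we would have $\det M(\xi_n,\theta_n)\to0$ along a subsequence on which $\theta_n$ converges to some $\theta$. By (2), $\ell=0$ for that $\theta$. This proves (a).

**Step 4. Optimality.**

If $\theta_n\to\bar\theta$, then (K) holds trivially, $\theta=\theta'=\bar\theta$, and $B=B'$. By Step 3 and (4), $W$ is a positive multiple of $B^{-1}$. So (5) and (6) give
$$\langle B^{-1},A(x,\bar\theta)\rangle\le\langle B^{-1},A(z,\bar\theta)\rangle\le p\qquad\text{for all }x.$$
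The matrix $M_*=M_*(\bar\theta)$ is a convex combination of the $A(x,\bar\theta)$. The arithmetic–geometric mean inequality for the eigenvalues of $B^{-1/2}M_*B^{-1/2}$ therefore yields
$$\Big(\frac{\det M_*}{\det B}\Big)^{1/p}\le\frac1p\langle B^{-1},M_*\rangle\le1 .$$
Thus $\ell\ge\det M_*$. Every cluster point of the full sequence $(B_n)$ lies in $\mathcal M(\bar\theta)$ and has determinant at least $\ell$, so it equals $M_*$. Hence $B_n\to M_*$, and (2) gives (b). ∎

## 4. Proof of Corollary 2

(a) Fix $x$ and two cluster points $\theta,\theta'$, and let $V=\operatorname{span}\{f_\theta(x)\}$. Along a subsequence, $\operatorname{dist}(f_{\theta_n}(x),V)\to0$. By (T) the same holds along the whole sequence, so $f_{\theta'}(x)\in V$. By symmetry, $f_\theta(x)$ and $f_{\theta'}(x)$ have the same span. This is (K).

Let $\lambda>0$ be the infimum in Theorem 1(a). Put $\gamma=\max_{x,\theta}\|f_\theta(x)\|$, so that $\lambda\le\gamma^2$, and put $\varepsilon=\sqrt{\lambda/2}$. For a subspace $V=u^\perp$ with $\|u\|=1$, the mass to be bounded is $w=\xi_n\{x:|u^\top f_{\theta_n}(x)|\le\varepsilon\}$. We have
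$$\lambda\le u^\top M(\xi_n,\theta_n)u\le\lambda/2+\gamma^2(1-w),$$
so $w\le\alpha:=1-\lambda/(2\gamma^2)$.

(b) Here $\ker A(x,\theta)=f(x)^\perp$ for all $\theta$, so (K) holds. Moreover $M(\xi_n,\theta)\succeq(\min\psi/\max\psi)^2M(\xi_n,\theta_n)$. Apply Theorem 1(a). ∎

## 5. Proof of Theorem 3

We use two textbook facts about a martingale difference sequence $(U_i)$.

* **Strong law** [4, Theorem 2.18]. If $\sup_iE\|U_i\|^2<\infty$, then $n^{-1}\sum_{i\le n}U_i\to0$ a.s.
* **Central limit theorem** [4, Corollary 3.1, with the Cramér–Wold device]. Suppose $\sup_iE\|U_i\|^4<\infty$ and $n^{-1}\sum_{i\le n}E(U_iU_i^\top\mid\mathcal F_{i-1})$ converges in probability to a constant matrix $\Sigma$. Then $n^{-1/2}\sum_{i\le n}U_i\xrightarrow{d}N(0,\Sigma)$. (The moment bound implies the Lindeberg condition.)

Write $\bar\tau(x)=\tau(x,\bar\theta)$ and $e_i=Y_i-b'(\bar\tau(X_i))$. Given $\mathcal F_{i-1}$, the error $e_i$ has mean $0$, variance $b''$ and fourth moment $b^{(4)}+3(b'')^2$, evaluated at $\bar\tau(X_i)$. These moments are uniformly bounded, because $b$ is smooth and $\mathcal X$ is compact.

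**A uniform strong law.** If $S\subseteq\Theta$ is compact and $g$ is continuous on $\mathcal X\times S$, then
$$\sup_{\theta\in S}\Big|\frac1n\sum_{i\le n}g(X_i,\theta)e_i\Big|\to0\quad\text{a.s.} \tag{7}$$
Indeed, the strong law for $|e_i|-E(|e_i|\mid\mathcal F_{i-1})$ gives $\limsup n^{-1}\sum_{i\le n}|e_i|\le c_0$ a.s., for a constant $c_0$. Given $\varepsilon>0$, choose finitely many of the functions $g(\cdot,\theta)$ so that every other one is uniformly within $\varepsilon$ of one of them. The strong law for each chosen function shows that the upper limit in (7) is at most $c_0\varepsilon$ a.s. Let $\varepsilon\to0$ along a sequence.

**Consistency and optimality.** Put
$$h(x,\theta)=\tau(x,\theta)-\bar\tau(x),\qquad D(x,\theta)=b(\tau(x,\theta))-b(\bar\tau(x))-b'(\bar\tau(x))\,h(x,\theta).$$
Then $\hat\theta_n$ minimizes
$$Q_n(\theta):=\frac{L_n(\bar\theta)-L_n(\theta)}n=\int D(x,\theta)\,d\xi_n(x)-\frac1n\sum_{i\le n}h(X_i,\theta)e_i. \tag{8}$$

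All values $f(x)^\top\theta$ lie in a compact subinterval of $\mathcal I$. On it, $t'$ and $b''\circ t$ are bounded away from zero and $\varphi$ is bounded. Taylor's theorem for $b$ and the mean value theorem for $t$ therefore give a constant $c>0$ with
$$D(x,\theta)\ge c\,\big(f_{\bar\theta}(x)^\top(\theta-\bar\theta)\big)^2\qquad\text{for all }x,\theta .$$
By Corollary 2(b), $\lambda=\inf_n\lambda_{\min}(M(\xi_n,\bar\theta))$ is positive along each path. Since $Q_n(\hat\theta_n)\le Q_n(\bar\theta)=0$, equations (8) and (7) give
$$c\lambda\,\|\hat\theta_n-\bar\theta\|^2\le\sup_{\theta\in\Theta}\Big|\frac1n\sum_{i\le n}h(X_i,\theta)e_i\Big|\to0\quad\text{a.s.}$$
This proves (a). Part (b) is Theorem 1(b) applied pathwise.

**Asymptotic normality.** Let $S$ be a closed ball around $\bar\theta$ inside the interior of $\Theta$. The first two $\theta$-derivatives of $h$ and $D$ are continuous on $\mathcal X\times S$. From $\nabla D=(b'(\tau)-b'(\bar\tau))\nabla h$ we get
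$$\nabla D(x,\bar\theta)=0,\qquad\nabla^2D(x,\bar\theta)=b''(\bar\tau(x))\,\nabla h(x,\bar\theta)\nabla h(x,\bar\theta)^\top=A(x,\bar\theta).$$
The conditional covariance of $e_i\nabla h(X_i,\bar\theta)$ is thus $A(X_i,\bar\theta)$. These matrices average to $M(\xi_n,\bar\theta)$, which tends to $M_*$ a.s. by (b). The central limit theorem gives
$$Z_n:=-\sqrt n\,\nabla Q_n(\bar\theta)=\frac1{\sqrt n}\sum_{i\le n}e_i\nabla h(X_i,\bar\theta)\xrightarrow{d}N(0,M_*).$$

By (a), almost surely $\hat\theta_n\in S$ for all large $n$. Then $\nabla Q_n(\hat\theta_n)=0$, and so
$$Z_n=H_n\sqrt n\,(\hat\theta_n-\bar\theta),\qquad H_n=\int_0^1\nabla^2Q_n\big(\bar\theta+u(\hat\theta_n-\bar\theta)\big)\,du .$$
Set $H_n=I_p$ when $\hat\theta_n\notin S$.

Differentiate (8) twice. The contribution of its last term to $H_n$ tends to zero a.s., by (7) applied to the entries of $\nabla^2h$. The contribution of the integral term is $M(\xi_n,\bar\theta)+o(1)$ a.s., by (a) and uniform continuity of $\nabla^2D$. Hence $H_n\to M_*$ a.s.

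Slutsky's lemma gives the first limit in (c). The second follows because $M(\xi_n,\hat\theta_n)\to M_*$ a.s. ∎

## 6. Two complements

Neither of these is needed above.

**Condition (K) cannot simply be dropped.** Take $p=1$ and $\mathcal X=\Theta=\{0,1\}$. Let $f_\theta(x)$ be $1$ if $x=\theta$ and $0$ otherwise, and start with both points. Rule (1) chooses $x_{n+1}=\theta_n$. If $\theta_n=1$ exactly when $n$ is a square, then $M(\xi_n,\theta_n)\to0$ along the squares.

**An explicit bound under (GLM).** The compactness argument gives no constants. Under (GLM), inequality (3) supplies constants that do not depend on $(\theta_n)$. The determinant recursion below is of the kind used by Madan, Singh, Tantipongpipat and Xie [7] for greedy design in linear models.

**Proposition 4.** Assume (GLM), and put $r=\min\psi/\max\psi$. Fix any $\theta\in\Theta$, and let $E_n=(\det M(\xi_n,\theta)/\det M_*(\theta))^{1/p}$ be the D-efficiency of $\xi_n$. Then, for every sequence $(\theta_n)$ and all $n\ge n_0$,
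$$E_n\ge c:=\min\{E_{n_0},\,r^8/2\}.$$

*Proof.* Define $B_n$ and $d_n$ as in Section 3; inequality (3) holds for any $\theta$. Replacing $\theta$ by another parameter changes $\langle M(\xi_n,\theta)^{-1},A(x,\theta)\rangle$ by a factor in $[r^4,r^{-4}]$. So (1) and the arithmetic–geometric mean inequality give
$$d_n\ge r^8\max_x\langle B_n^{-1},A(x,\theta)\rangle\ge r^8\langle B_n^{-1},M_*(\theta)\rangle\ge pr^8/E_n .$$
By (3), the numbers $a_n=nE_n$ satisfy $a_{n+1}^p\ge a_n^p+pr^8a_n^{p-1}$. In the rank-one case $n\ge n_0\ge p$. Hence $a_n\ge cn$ implies
$$a_{n+1}^p\ge(cn)^p(1+2p/n)\ge(cn)^pe^{p/n}\ge\big(c(n+1)\big)^p.$$
The claim follows by induction. ∎
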